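# A short proof of the expansion of the iterated invariant differential on manifolds with almost Hermitian symmetric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap, Slovák and Souček expanded the iterated invariant differential of a Cartan connection into covariant derivatives, correction terms and obstruction terms. We prove their recurrence by writing each horizontal vector field of the Cartan connection as a sum of four fields and applying the Leibniz rule. No auxiliary Cartan connection and no jet modules are needed. We then derive the criteria for the vanishing of the obstructions and the formula for the normal conformal connection.

## 1. Introduction

Conformal, projective and the other almost Hermitian symmetric (AHS) structures are described by Cartan connections $\omega$ with values in a graded Lie algebra $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Differentiation along the fields $\omega^{-1}(X)$, $X\in\mathfrak g_{-1}$, defines the invariant differential $\nabla^\omega$. To obtain explicit invariant operators from its powers, one has to express them through an underlying linear connection $\gamma$.

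The main result of [Čap, Slovák, Souček, 97], cited below as [CSS], does this in all orders. It consists of the recurrence [CSS, 4.9] and the criteria for invariance [CSS, 4.10, 5.10]. Our aim is a simpler proof of this result. The only statement labelled "Theorem" in that paper is the classical application [CSS, 6.4] to the normal conformal connection, and we prove it as well.

The original proof of the recurrence constructs a second Cartan connection $\tilde\gamma$, compares $\omega$ with $\tilde\gamma$ and $\tilde\gamma$ with $\gamma$, and differentiates the fibre coordinate $\tau$. It then establishes a differentiation rule whose equivariance hypothesis must be checked again for each new term; see [CSS, 3.7–3.10, 4.1–4.4].

Later treatments cover all parabolic geometries and rest on jets. In [Calderbank, Diemer, Souček, 05], the semi-holonomic jet modules are split by a Weyl structure, and the action of $\mathfrak g_1$ on them gives a compact recurrence for the $\tau$-free part. In [Čap, Slovák, 22], which builds on [Čap, Mettler, 23], $\nabla^\omega$ becomes a partial connection on the bundle of Weyl structures, and its powers are again handled by invariant jets. For conformal structures, related calculi appear in [Wünsch, 86] and [Boulanger, 05].

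Our proof has a single computation. We extend the horizontal fields of $\gamma$ so that they annihilate $\tau$, and we evaluate $\omega$ on them. This splits $\omega^{-1}(X)$ into four summands, which are exactly the four operations of the recurrence, coefficients included.

The ingredients are not new. The coordinate $\tau$ comes from [CSS, 3.7]. The computation is the usual gauge transformation rule, used in [Čap, Slovák, 03, 3.9] to compare Weyl structures. A horizontal distribution of the same shape occurs for projective structures in [Dunajski, Mettler, 18]. What we add is the observation that this rule, read as an identity of vector fields on the whole bundle, already is the recurrence.

The paper is arranged as follows. Section 2 fixes the notation and contains the computation. Section 3 proves the expansion, and Section 4 treats the obstruction terms. Section 5 deals with conformal structures. The argument there is the classical one, compare [Kobayashi, 72] and [Korzyński, Lewandowski, 03], and we claim no novelty for it. None of the proofs uses a result of the papers just cited.

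## 2. The horizontal vector fields

**2.1. Cartan connections.** Let $G$ be a Lie group with graded Lie algebra $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $B=B_0\ltimes B_1$ be a closed subgroup with Lie algebra $\mathfrak b=\mathfrak g_0\oplus\mathfrak g_1$. We assume that $\operatorname{Ad}(B_0)$ preserves the grading and that $\exp\colon\mathfrak g_1\to B_1$ is an isomorphism of abelian groups. This covers all AHS structures; semisimplicity will play no role.

Let $P\to M$ be a principal $B$-bundle with right action $r^b$ and fundamental fields $\zeta_Y$. A *Cartan connection* is a form $\omega\in\Omega^1(P,\mathfrak g)$ such that

1. $\omega(\zeta_Y)=Y$ for $Y\in\mathfrak b$,
2. $(r^b)^*\omega=\operatorname{Ad}(b^{-1})\circ\omega$ for $b\in B$,
3. $\omega$ is a linear isomorphism on each tangent space.

In Sections 2–4, $\omega$ is arbitrary. In particular, it may have torsion.

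**2.2. The invariant differential.** For a vector valued function $f$ on $P$ and $X\in\mathfrak g_{-1}$, put $\nabla^\omega_Xf=\omega^{-1}(X)f$. In iterations the new argument is written last:
$$(\nabla^\omega)^kf(X_1,\dots,X_k)=\nabla^\omega_{X_k}\cdots\nabla^\omega_{X_1}f .$$
Condition 2.1.(2) is equivalent to
$$(r^b)^*\bigl(\omega^{-1}(Y)\bigr)=\omega^{-1}(\operatorname{Ad}(b)Y),\qquad Y\in\mathfrak g,\ b\in B.\tag{1}$$
Since $B_0$ preserves $\mathfrak g_{-1}$, it follows that $\nabla^\omega$ maps $B_0$-equivariant functions to $B_0$-equivariant functions. Here equivariance for a representation $\rho$ means $f(ub)=\rho(b^{-1})f(u)$, and it implies
$$\zeta_Af=-\rho(A)f,\qquad A\in\mathfrak g_0.\tag{2}$$

**2.3. The underlying linear connections.** Put $P_0=P/B_1$ and let $\sigma\colon P_0\to P$ be a $B_0$-equivariant section. Decompose according to the grading:
$$\sigma^*\omega=\theta+\gamma-\Gamma\circ\theta .\tag{1}$$
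The $\mathfrak g_{-1}$-part $\theta$ is the soldering form of $P_0$. By 2.1.(1) and (2), the $\mathfrak g_0$-part $\gamma$ is a principal connection, and the $\mathfrak g_1$-part is horizontal and equivariant. The latter therefore has the stated form for a unique equivariant $\Gamma\colon P_0\to\mathfrak g_{-1}^*\otimes\mathfrak g_1$. This is the *deformation tensor* of [CSS], see 5.1.

Let $h_X$ be the vector field on $P_0$ with $\theta(h_X)=X$ and $\gamma(h_X)=0$. In frame form, the covariant derivative is $\nabla^\gamma_Xf=h_Xf$.

From now on we identify
$$P_0\times\mathfrak g_1=P,\qquad (v,\tau)\mapsto\sigma(v)\exp\tau .$$
Functions and forms on $P_0$ are pulled back to $P$ without change of notation. We regard $h_X$ as a field on the product, so that $h_X\tau=0$.

Since $B_1$ is abelian, the field $\zeta_Z$ with $Z\in\mathfrak g_1$ is the derivative $\partial_Z$ with respect to $\tau$ in the direction $Z$. The subscripts of $\zeta$ and $\partial$ may depend on the point of $P$.

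**2.4. Lemma.** *For each $X\in\mathfrak g_{-1}$,*
$$\omega^{-1}(X)=h_X+\zeta_{[\tau,X]}-\tfrac12\,\partial_{[\tau,[\tau,X]]}+\partial_{\Gamma X}.$$

*Proof.* For fixed $\tau$, the vector $h_X(v,\tau)$ is the image of $h_X(v)$ under the tangent map of $r^{\exp\tau}\circ\sigma$. So 2.1.(2) and 2.3.(1) give
$$\omega(h_X)=e^{-\operatorname{ad}\tau}(X-\Gamma X)=X-[\tau,X]+\tfrac12[\tau,[\tau,X]]-\Gamma X .$$
By 2.1.(1), adding the three fundamental fields in the statement to $h_X$ cancels the last three terms. $\square$

## 3. Expansion of the iterated differential

**3.1. Terms and substitutions.** Let $\lambda$ be any representation of $B_0$ on $V$, and let $s\colon P_0\to V$ be equivariant. Write $\lambda^{(t)}$ for the representation on $\otimes^t\mathfrak g_{-1}^*\otimes V$. On a $V$-valued expression $e$ which is multilinear in $X_1,\dots,X_k$, it acts through the values and the first $t$ arguments:
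$$(\lambda^{(t)}(\beta)e)(X_1,\dots,X_k)=\lambda(\beta)\,e(X_1,\dots,X_k)-\sum_{n\le t}e(X_1,\dots,[\beta,X_n],\dots,X_k).$$
Here $\beta\in\mathfrak g_0$ may depend on arguments other than $X_1,\dots,X_t$.

A *term of order $k$* is an expression
$$a\,\lambda^{(t_1)}(\beta_1)\cdots\lambda^{(t_i)}(\beta_i)\,(\nabla^\gamma)^js,\qquad a\in\mathbb Q,\quad i\ge0,$$
in which each of $X_1,\dots,X_k$ occurs once. Each $\beta_\ell$ is a $\mathfrak g_0$-valued iterated bracket. Its entries are copies of $\tau$, arguments $X_n$ with $n>t_\ell$, and tensors $(\nabla^\gamma)^r\Gamma$ evaluated on such arguments. The remaining arguments are inserted into $(\nabla^\gamma)^js$.

Three substitutions turn a term of order $k-1$ into a sum of terms of order $k$. Each changes one occurrence at a time and sums over all occurrences:

1. $S_\nabla$ replaces one of the tensors $(\nabla^\gamma)^r\Gamma$, $(\nabla^\gamma)^js$ by its derivative $\nabla^\gamma_{X_k}$.
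2. $S_\tau$ replaces one $\tau$ by $-\frac12[\tau,[\tau,X_k]]$.
3. $S_\Gamma$ replaces one $\tau$ by $\Gamma X_k$.

**3.2. Theorem** ([CSS, 4.9]). *The differences $F^ks=(\nabla^\omega)^ks-(\nabla^\gamma)^ks$, evaluated on $X_1,\dots,X_k$, satisfy $F^0s=0$ and*
$$F^ks=\lambda^{(k-1)}([X_k,\tau])\bigl(F^{k-1}s+(\nabla^\gamma)^{k-1}s\bigr)+(S_\nabla+S_\tau+S_\Gamma)F^{k-1}s .$$
*Thus $F^ks$ is a universal sum of terms of order $k$, each containing $\tau$ at most $k$ times. In computing the $\tau$-free part of $F^ks$, one may discard all terms of $F^{k-\ell}s$ which contain $\tau$ more than $\ell$ times.*

*Proof.* By induction, $f=(\nabla^\omega)^{k-1}s$ is a sum of terms of order $k-1$. We apply to $f$ the four fields of Lemma 2.4 with $X=X_k$.

As $f$ is $B_0$-equivariant, $\zeta_{[\tau,X_k]}$ acts on it by $\lambda^{(k-1)}([X_k,\tau])$, see 2.2.(2).

Every term is a fixed multilinear map applied to the functions $\tau$, $(\nabla^\gamma)^r\Gamma$ and $(\nabla^\gamma)^js$. The field $h_{X_k}$ kills $\tau$ and acts on the other functions as $\nabla^\gamma_{X_k}$. The field $\partial_Z$ sends $\tau$ to $Z$ and kills the others. By the Leibniz rule, the three remaining fields of the lemma therefore act as $S_\nabla$, $S_\tau$ and $S_\Gamma$. Hence
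$$(\nabla^\omega)^ks=\bigl(\lambda^{(k-1)}([X_k,\tau])+S_\nabla+S_\tau+S_\Gamma\bigr)f .$$

Now $f=F^{k-1}s+(\nabla^\gamma)^{k-1}s$, and $S_\nabla+S_\tau+S_\Gamma$ sends the second summand to $(\nabla^\gamma)^ks$. This proves the recurrence. The four operations change the number of $\tau$'s by $+1$, $0$, $+1$ and $-1$, respectively, which gives the last two claims. $\square$

**3.3. The first two orders.** The first step gives $F^1s=\lambda([X_1,\tau])s$. The second gives the five terms of [CSS, 4.6]:
$$\begin{aligned}F^2s={}&\lambda^{(1)}([X_2,\tau])\lambda([X_1,\tau])s+\lambda^{(1)}([X_2,\tau])\nabla^\gamma_{X_1}s+\lambda([X_1,\tau])\nabla^\gamma_{X_2}s\\&-\tfrac12\lambda([X_1,[\tau,[\tau,X_2]]])s+\lambda([X_1,\Gamma X_2])s .\end{aligned}$$

## 4. The obstruction terms

**4.1. The linear obstruction.** Let $\Phi\colon\otimes^k\mathfrak g_{-1}^*\otimes V\to V'$ be a homomorphism of $B_0$-modules, and let $B_1$ act trivially on $V'$. Sorting the expansion by its degree in $\tau$, we get
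$$\Phi(\nabla^\omega)^ks=\Phi(\nabla^\gamma)^ks+D_0s+D_1s+\dots+D_ks .$$
Here $D_0$ is the *correction term* and $D_1,\dots,D_k$ are the *obstruction terms*. The left hand side does not depend on $\sigma$. The next statement and the idea of its proof are those of [CSS, 4.10].

**Proposition.** *The following conditions are equivalent.*

1. *$\Phi(\nabla^\omega)^ks$ is $B$-equivariant, so it defines a section over $M$.*
2. *$D_1s=\dots=D_ks=0$ for every $\sigma$.*
3. *$D_1s=0$ for every $\sigma$.*

*Proof.* The function $f=\Phi(\nabla^\omega)^ks$ is $B_0$-equivariant, so (1) says that it does not depend on $\tau$. Thus (1) implies (2), and (2) implies (3).

Since $D_1s(v,Z)=(\zeta_Zf)(\sigma(v))$, condition (3) says that all $\zeta_Zf$ with $Z\in\mathfrak g_1$ vanish on the image of every $\sigma$. These images cover $P$. Indeed, $v\mapsto\sigma(v)\exp\Upsilon(v)$ is an equivariant section for every equivariant $\Upsilon\colon P_0\to\mathfrak g_1$, and the value of $\Upsilon$ at one point can be prescribed. So (3) implies (1). $\square$

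**4.2. The algebraic obstruction.** For $Z\in\mathfrak g_1$ and $\psi\in\otimes^{k-1}\mathfrak g_{-1}^*\otimes V$, put
$$(Z\star\psi)(X_1,\dots,X_k)=\sum_{i=1}^k\bigl(\lambda^{(i-1)}([X_i,Z])\psi\bigr)(X_1,\dots,X_{i-1},X_{i+1},\dots,X_k).$$
The criterion [CSS, 5.10] can also be proved without jet modules.

**Proposition.** *For $k\ge1$ we have $\partial_Z(\nabla^\omega)^ks=Z\star(\nabla^\omega)^{k-1}s$. In particular, if $\Phi(Z\star\psi)=0$ for all $Z$ and $\psi$, then all obstruction terms vanish.*

*Proof.* Differentiating 2.2.(1) along $b=\exp tZ$ gives $[\partial_Z,\omega^{-1}(X)]=\zeta_{[Z,X]}$. Since $\partial_Zs=0$, moving $\partial_Z$ to the right yields
$$\partial_Z\nabla^\omega_{X_k}\cdots\nabla^\omega_{X_1}s=\sum_{i=1}^k\nabla^\omega_{X_k}\cdots\nabla^\omega_{X_{i+1}}\,\zeta_{[Z,X_i]}\,\nabla^\omega_{X_{i-1}}\cdots\nabla^\omega_{X_1}s .$$
By 2.2.(2), $\zeta_{[Z,X_i]}$ acts on $(\nabla^\omega)^{i-1}s$ as the constant linear map $\lambda^{(i-1)}([X_i,Z])$. This map commutes with the remaining derivatives, and the formula follows. Under the assumption on $\Phi$, the formula shows that $\Phi(\nabla^\omega)^ks$ does not depend on $\tau$. $\square$

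**4.3. Remark.** The Ricci-corrected derivatives of [Calderbank, Diemer, Souček, 05] are the tensors $C_k=\sigma^*(\nabla^\omega)^ks$. Lemma 2.4 at $\tau=0$ and Proposition 4.2 give, up to sign conventions, their recurrence
$$C_k(\,\cdot\,,X_k)=\nabla^\gamma_{X_k}C_{k-1}+(\Gamma X_k)\star C_{k-2},\qquad k\ge2 .$$
Taylor's formula in $\tau$ then gives
$$(\nabla^\omega)^ks=\sum_{j=0}^k\frac1{j!}(\tau\star)^jC_{k-j}.$$
So for AHS structures this form of the expansion does not require jet modules either.

## 5. Application to conformal structures

**5.1. Admissible connections.** A *$B$-structure* is a principal $B$-bundle $P\to M$ with a form $\Theta\in\Omega^1(P,\mathfrak g/\mathfrak g_1)$ which satisfies 2.1.(1) and (2) modulo $\mathfrak g_1$, and whose $\mathfrak g_{-1}$-part vanishes exactly on vertical vectors. A Cartan connection is *admissible* if it equals $\Theta$ modulo $\mathfrak g_1$. Fix an equivariant section $\sigma$ and write $\sigma^*\Theta=\theta+\gamma$.

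**Lemma.** *The admissible Cartan connections correspond bijectively to the equivariant functions $\Gamma\colon P_0\to\mathfrak g_{-1}^*\otimes\mathfrak g_1$, by*
$$\omega=e^{-\operatorname{ad}\tau}(\theta+\gamma-\Gamma\circ\theta)+d\tau=\tilde\gamma-\Gamma\circ\theta .\tag{1}$$
*Here $\tilde\gamma$ is the connection with $\Gamma=0$, called the Cartan connection induced by $\gamma$.*

*Proof.* A form with values in $\mathfrak g$ or $\mathfrak g/\mathfrak g_1$ which satisfies 2.1.(1) and (2) is determined by its pullback under $\sigma$. Indeed, the first condition then fixes it along $\sigma(P_0)$, and the second fixes it everywhere. In view of 2.3.(1), it remains to check that (1) always defines a Cartan connection.

The group $B$ acts by
$$(v,\tau)b=(vb,\operatorname{Ad}(b^{-1})\tau)\quad(b\in B_0),\qquad (v,\tau)\exp Z=(v,\tau+Z).\tag{2}$$
As $B_1$ acts trivially on $\mathfrak g_1$, the form (1) satisfies 2.1.(2). At $\tau=0$ it equals $\theta+\gamma-\Gamma\circ\theta+d\tau$, so 2.1.(1) and (3) hold there. By equivariance they hold everywhere. $\square$

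**5.2. The conformal $B$-structure.** Let $\mathfrak g=\mathfrak{so}(m+1,1)$ with $m\ge3$. Then $\mathfrak g_{-1}=\mathbb R^m$, $\mathfrak g_0=\mathfrak{co}(m)$, $\mathfrak g_1=\mathbb R^{m*}$, and
$$[[X,Z],W]=Z(X)W+Z(W)X-\langle X,W\rangle Z^\sharp,\qquad X,W\in\mathfrak g_{-1},\ Z\in\mathfrak g_1.\tag{1}$$

Let $P_0\to M$ be a conformal structure or a conformal spin structure, and let $\gamma$ be the Levi-Civita connection of a metric $g$ in the class. Give $P=P_0\times\mathfrak g_1$ the action 5.1.(2), and put
$$\Theta=e^{-\operatorname{ad}\tau}(\theta+\gamma)\bmod\mathfrak g_1 .$$
By the last paragraph of the preceding proof, this is a $B$-structure.

For a function $f$ on $M$, the section $\tau=df$ pulls $\Theta$ back to $\theta+\gamma+[\theta,df]$. By (1), $\gamma+[\theta,df]$ is the standard expression for the Levi-Civita connection of $e^{2f}g$. Hence every Levi-Civita connection of the class comes from an equivariant section.

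Any $B$-structure over $P_0$ with this property is identified with ours by a section which yields $\gamma$, because $\Theta$ is determined by its pullback. This applies in particular to the bundle of second order frames used in [CSS, 6.2].

**5.3. The normalization.** Let $\kappa_0(X,Y)$ be the $\mathfrak g_0$-part of the curvature $d\omega+\frac12[\omega,\omega]$, evaluated on $\omega^{-1}(X)$ and $\omega^{-1}(Y)$. An admissible connection is *normal* if the map $X\mapsto[\kappa_0(X,Y),W]$ is trace-free for all $Y,W\in\mathfrak g_{-1}$. This condition involves no choice of metric.

Now take any metric $g$ in the class, its Levi-Civita connection $\gamma$ with curvature $R$, and a section $\sigma$ which yields $\gamma$. The form 5.1.(1) is the gauge transform of $\alpha=\theta+\gamma-\Gamma\circ\theta$ by $\exp\tau$, so its curvature is
$$e^{-\operatorname{ad}\tau}\bigl(d\alpha+\tfrac12[\alpha,\alpha]\bigr).$$
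The $\mathfrak g_{-1}$-part of $d\alpha+\frac12[\alpha,\alpha]$ is the torsion of $\gamma$, which is zero. Thus the exponential does not change the $\mathfrak g_0$-part, and
$$\kappa_0(X,Y)=R(X,Y)-[X,\Gamma Y]+[Y,\Gamma X].$$

We work in $g$-orthonormal frames and write $\Gamma(Y,W)=(\Gamma Y)(W)$. By 5.2.(1),
$$\begin{aligned}\operatorname{tr}\bigl(X\mapsto[[X,\Gamma Y],W]\bigr)&=m\,\Gamma(Y,W),\\ \operatorname{tr}\bigl(X\mapsto[[Y,\Gamma X],W]\bigr)&=\Gamma(W,Y)+\Gamma(Y,W)-\langle Y,W\rangle\operatorname{tr}\Gamma .\end{aligned}$$
With $\operatorname{Ric}(Y,W)=\operatorname{tr}(X\mapsto R(X,Y)W)$, normality is therefore the equation
$$\operatorname{Ric}(Y,W)=(m-1)\Gamma(Y,W)-\Gamma(W,Y)+\langle Y,W\rangle\operatorname{tr}\Gamma .$$
Since $\operatorname{Ric}$ is symmetric, the skew part of this equation says that $\Gamma$ is symmetric. Its trace is $\operatorname{Scal}=2(m-1)\operatorname{tr}\Gamma$. So it has exactly one solution,
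$$\Gamma=\frac1{m-2}\Bigl(\operatorname{Ric}-\frac{\operatorname{Scal}}{2(m-1)}\,g\Bigr).\tag{1}$$
Together with Lemma 5.1, this proves the following result, which goes back to [Cartan, 23].

**5.4. Theorem** ([CSS, 6.4]). *For a conformal structure or a conformal spin structure in dimension $m\ge3$, the bundle $P$ carries exactly one normal Cartan connection. For every metric in the class, with Levi-Civita connection $\gamma$, it equals $\tilde\gamma-\Gamma\circ\theta$, where $\Gamma$ is given by 5.3.(1).*

**5.5. Remark.** Our Ricci tensor is positive on round spheres. The formula [CSS, 6.3.(1)] carries the opposite sign. It describes the same tensor $\Gamma$ if the Ricci tensor is taken to be negative on round spheres, which is also the convention required by the conformal Laplacian in [CSS, 6.7].
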